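# A short proof of the log-free bounds for exponential sums over primes and the Möbius function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Srivastav's log-free bounds for $\sum_{n\le x}\Lambda(n)e(n\alpha)$ and $\sum_{n\le x}\mu(n)e(n\alpha)$. The proof is effective, gives slightly smaller constants, and covers a wider range of $\alpha$. The type I and type II sums are both reduced to one elementary estimate for geometric series. The sharp cutoff is handled by Plancherel's theorem.

## 1. Introduction

Throughout, $e(t)=e^{2\pi it}$, $0<\eta\le 1/10$, and
$$\alpha=\frac aq+\frac\delta x,\qquad (a,q)=1,\qquad \delta_0=\max(1,|\delta|/4),\qquad Q=\delta_0q=x^u .$$
We write $S_f=\sum_{n\le x}f(n)e(n\alpha)$.

### Previous results

For $Q\le x^{2/5}$, the method of Vinogradov and Vaughan bounds $S_\Lambda$ by $x/\sqrt Q$ times a power of $\log x$. Ramaré obtained the log-free bound $O(x\sqrt q/\varphi(q))$ for $\log q\le(\log x)^{1/3}/50$. Ramaré and Viswanadham reached $q\le x^{1/24}$ when $\delta=0$. Helfgott [He] proved a smoothed bound in a wide range, with a loss of $\sqrt{\log Q}$. See [Sr, §1] for this history. Srivastav then proved the following.

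**Theorem A** ([Sr, Theorem 1]). *Let $x\ge x_0(\eta)$, $q\le x^{2/5-\eta}$ and $|\delta|\le x^{1/5+\eta}/q$. Put $u_0=\log^+(\delta_0/q)/\log x$ and $D_0=1-(\eta+5u+u_0)/2$. Then*
$$|S_\Lambda|\le \mathscr F_\eta(u,u_0)\,\frac q{\varphi(q)}\frac{x}{\sqrt Q},\qquad |S_\mu|\le \mathscr G_\eta(u,u_0)\,\frac{x}{\sqrt{\delta_0\varphi(q)}},$$
*where*
$$\mathscr F_\eta=1.01+\frac{14.41}{D_0}\int_{u+(\eta-\eta^3)/2}^{(2+\eta+u+u_0)/4}\sqrt{\frac t{t-u}}\,dt,\qquad \mathscr G_\eta=4.01\Big(1+\frac{u+\eta^3}{D_0}\Big).$$

More recently, Maynard, Pandey and Radziwiłł [MPR] extended the range for $\Lambda$ to $Q\le x^{5/12}$, with a loss of $x^{o(1)}$. Robles [Ro] proved the bound $O(x/\log x+x/\sqrt{\delta_0\varphi(q)})$ for bounded multiplicative coefficients. Neither result contains Theorem A.

In late 2026, proofs were announced of a zero-free half-plane for Dirichlet $L$-functions [Op] and of the generalized Riemann hypothesis (Alpöge–Claude; see [Ba]). The latter gives an asymptotic formula for $S_\Lambda$ with error $O(x^{1/2+o(1)}Q^{1/2})$, which is much stronger than the bounds considered here. That route puts all the difficulty into a far deeper theorem. I have not checked those proofs and do not use them.

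### The result

Put
$$D=1-\frac{\eta+5u}2,\qquad I=\int_{u+\eta/2}^{(2+\eta+u)/4}\sqrt{\frac t{t-u}}\,dt .$$

**Theorem 1.** *There is an effectively computable $x_0(\eta)$ such that, for $x\ge x_0(\eta)$ and $Q\le x^{2/5-\eta}$,*
$$\Big|S_\Lambda-\frac{\mu(q)}{\varphi(q)}\int_0^xe(\delta t/x)\,dt\Big|\le \frac{14.3\,I}{D}\,\frac q{\varphi(q)}\frac x{\sqrt Q},\qquad |S_\mu|\le 4\Big(1+\frac uD\Big)\frac{x}{\sqrt{\delta_0\varphi(q)}} .$$

**Theorem 1 implies Theorem A.** The hypotheses of Theorem A give $Q\le x^{2/5-\eta}$, so $D\ge2\eta$. If $u_0>0$, then $Q=q|\delta|/4$, so $u_0\le u\le 3/10$ and $D_0\ge 1/20$. Hence $0<D_0\le D$ in all cases. The main term has modulus at most
$$\frac{x}{\delta_0\varphi(q)}\le \frac q{\varphi(q)}\frac x{\sqrt Q}.$$
Comparing term by term, $1+14.3I/D\le\mathscr F_\eta$ and $4(1+u/D)\le\mathscr G_\eta$. ∎

### What is new

The main contribution is the proof. It also removes the parameter $u_0$ and the condition $q|\delta|\le x^{1/5+\eta}$.

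I keep two earlier ideas. One is Srivastav's use of a product of Barban–Vehov and Selberg weights in Vaughan's identity. The other is Helfgott's separate treatment of multiples of $q$. The analysis, which takes twenty-two auxiliary results in [Sr, §§4–5], is replaced by four lemmas, all proved below.

- **Type II.** We apply Cauchy–Schwarz once, in the other variable, with one sieve weight on each side. Opening the square, as Vinogradov did, leaves a type I sum. This removes the large sieve step, the expansion of Selberg's weights in Ramanujan sums, and the partition of the primes into well-spaced sets.
- **Type I.** The parameters leave a power of $x$ to spare, so the divisor bound and one spacing argument control the errors. This removes the contour integration, the trigonometric lemmas of Helfgott and Daboussi–Rivat, the second rational approximation, and Ramaré's explicit Möbius estimates. The only size information needed about the Selberg weights here is $\lambda_1=1$ and $|\lambda_d|\le1$.
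- **The cutoff.** The condition $mn\le x$ is kept throughout and is handled by an oscillatory form of Hardy's inequality (Lemma 3). By contrast, [Sr, Proposition 5.5] passes to ranges of $n$ independent of $m$ without a separation argument, and [Ro] handles the same cutoff with the Carleson–Hunt theorem.

## 2. Set-up

Assume $Q\le x^{2/5-\eta}$ and that $x$ is large. The letter $\varepsilon$ denotes an arbitrarily small positive number. Implied constants and $o(1)$ terms are effective and depend only on $\eta$ and $\varepsilon$. We freely use the divisor bound $\tau(n)\ll n^\varepsilon$. Put
$$L=\log x,\qquad \xi=\delta/x,\qquad X=x/\sqrt Q,$$
$$V=Qx^{\eta/2},\qquad U=Qx^{D/2},\qquad R=x^{D/4.04},\qquad K=UVR^2 .$$
Since $D\ge2\eta$ and $R^2=x^{D/2-D/202}$, we have
$$\frac KX=\frac{QR^2}U=x^{-D/202}\le x^{-\eta/101},\qquad \frac xU=x^{(2+\eta+u)/4},\qquad \frac x{UV}=x^{(D+u)/2}.\tag{1}$$

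We quote four classical results. Each is also used, in some form, in [Sr].

**Selberg's weights** [HR, Chapter 3]. There are real numbers $\lambda_d$, supported on squarefree $d\le R$ coprime to $q$, with $\lambda_1=1$, $|\lambda_d|\le1$ and
$$\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}=\Big(\sum_{r\le R,\ (r,q)=1}\frac{\mu^2(r)}{\varphi(r)}\Big)^{-1}\le\frac q{\varphi(q)\log R}.\tag{2}$$

**Graham's estimate** [Gr]. Define the Barban–Vehov weights by
$$\theta_r=\frac{\mu(r)}{\log R}\int_U^{UR}\mathbf 1_{r\le w}\,\frac{dw}w .$$
Then, for $N\ge U$,
$$\sum_{1<n\le N}\Big(\sum_{r\mid n}\theta_r\Big)^2\le\frac N{\log R}+O\Big(\frac N{\log^2R}\Big).\tag{3}$$

**The Brun–Titchmarsh inequality** [MV1, Theorem 2]. For $y>0$ and $H>q$, each reduced class modulo $q$ contains at most $2H/(\varphi(q)\log(H/q))$ primes in $(y,y+H]$.

**The prime number theorem** [MV2, §6.2]. We have $\sum_{p\le y}\log p\sim y$. Also, for $j\in\{0,1\}$, $y\ge1$ and any fixed $A$,
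$$\sum_{m\le y}\frac{\mu(m)}m\log^jm=-j+O_A\big((\log 2y)^{-A}\big).\tag{4}$$

### The decomposition

Let
$$\beta=1*\theta,\qquad \sigma=1*\lambda,\qquad b=\beta\sigma=1*h,\qquad\text{where}\quad h(k)=\sum_{[d,r]=k}\lambda_d\theta_r .$$
The function $h$ is supported on squarefree $k\le UR^2$, and $|h|,|b|\le\tau^2$. Since $\theta_r=\mu(r)$ for $r\le U$, we have $b(1)=1$ and $b(n)=0$ for $1<n\le U$. With subscripts denoting restriction, every arithmetic function $f$ therefore satisfies
$$f=f_{\le V}+f_{>V}*b-f_{>V}*b_{>U}.$$
This is Srivastav's identity. For $f\in\{\Lambda,\mu\}$ it gives
$$S_f=S_f^{\rm I}-S_f^{\rm II}+o(X),\tag{5}$$
where
$$S^{\rm I}_f=\sum_{n\le x}(f_{>V}*b)(n)e(n\alpha),\qquad S_f^{\rm II}=\sum_{\substack{m>V,\ n>U\\ mn\le x}}f(m)b(n)e(mn\alpha).$$

## 3. Type I sums

For $k\ge1$ let
$$E(k)=\sup_{0\le y\le x/k}\Big|\sum_{n\le y}e(kn\alpha)-\mathbf 1_{q\mid k}\int_0^ye(k\xi t)\,dt\Big| .$$

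**Lemma 1.** *If $q\le Z\le x$, then $\sum_{k\le Z}E(k)\ll ZL$.*

*Proof.* Let $J=1/(2q|\xi|)$, with $J=\infty$ if $\xi=0$. Then $J\ge x/(8Q)\ge\sqrt x\ge q$.

First let $k\le J$, so that $|k\xi|\le 1/(2q)$. If $q\nmid k$, then $\|k\alpha\|\ge\frac12\|ka/q\|$, and summing the geometric series gives $E(k)\le\|ka/q\|^{-1}$. If $q\mid k$, then $E(k)\ll1$, because for integers $N\ge0$ and $0<|\gamma|\le\frac12$,
$$\sum_{n\le N}e(\gamma n)-\int_0^Ne(\gamma t)\,dt=(e(\gamma N)-1)\Big(\frac1{1-e(-\gamma)}-\frac1{2\pi i\gamma}\Big)\ll1,$$
and the case $\gamma=0$ is trivial. So these $k$ contribute $\ll(Z/q+1)\,q\log 2q\ll ZL$.

Now let $J<k\le Z$. The integral in $E(k)$ has modulus at most $1/(k|\xi|)\le2q$. It occurs only when $q\mid k$, so the integrals contribute $O(Z)$. The sum in $E(k)$ has modulus at most $\min(J,\|k\alpha\|^{-1})$, since $x/k\le J$.

For $1\le\ell\le J$ we have $\|\ell\alpha\|\ge1/(2q)$ if $q\nmid\ell$, and $\|\ell\alpha\|=\ell|\xi|\ge q|\xi|$ if $q\mid \ell$. In both cases $\|\ell\alpha\|\ge1/(2J)$. So, for $k$ in an interval of length $J$, the points $k\alpha$ are $1/(2J)$-separated modulo 1, and these minima sum to $O(JL)$. At most $Z/J$ such intervals cover $(J,Z]$. ∎

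The main terms involve the quantities $\mathfrak m_v(g)=\sum_{v\mid k}g(k)/k$.

**Lemma 2.** *For $v\mid q$ and $j\in\{0,1\}$,*
$$\mathfrak m_v(h\log^j)=-j\,\frac{\mu(v)}{\varphi(v)}+O\Big(\frac{\tau(v)^2}{vL^3}\Big).$$

*Proof.* We first insert a coprimality condition into (4). For $k\le x$ and $R\le y\le x$,
$$\sum_{\substack{m\le y\\(m,k)=1}}\frac{\mu(m)}m\log^j(km)=\sum_{\ell\mid k^\infty}\frac1\ell\sum_{m\le y/\ell}\frac{\mu(m)}m\log^j(k\ell m)=-j\frac k{\varphi(k)}+O\Big(\frac{\tau(k)^2}{L^{11}}\Big).\tag{6}$$
The first equality follows by comparing Euler products. For the second, (4) shows that the inner sum is $-j+O(L^{-11})$ when $\ell\le\sqrt y$, and is always $O(L)$. It is therefore always $-j+O(\ell^{1/2}L^{-11})$. It remains to note that $\sum_{\ell\mid k^\infty}\ell^{-1/2}=\prod_{p\mid k}(1-p^{-1/2})^{-1}\le\tau(k)^2$.

We may assume that $v$ is squarefree, since otherwise $\mathfrak m_v(h\log^j)=\mu(v)=0$. In the definition of $h$ we have $(d,v)=1$, so $v\mid[d,r]$ means $v\mid r$. Write $r=vsm$ with $s\mid d$ and $(m,dv)=1$. Then $[d,r]=dvm$. By the definition of $\theta$, the quantity $\mathfrak m_v(h\log^j)$ is an average over $w\in[U,UR]$ of
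$$\frac{\mu(v)}v\sum_{d\le R}\frac{\lambda_d}d\sum_{s\mid d}\mu(s)\sum_{\substack{m\le w/(vs)\\(m,dv)=1}}\frac{\mu(m)}m\log^j(dvm).$$
Here $w/(vs)\ge U/(qR)\ge R$, so (6) applies with $k=dv$. Its main term does not depend on $s$. Hence only $d=1$ survives the sum over $s$, and it gives $-j\mu(v)/\varphi(v)$. The error is as claimed because $\sum_{d\le R}\tau(d)^3/d\ll L^8$. ∎

### Evaluation of $S_f^{\rm I}$

Let $g$ be supported on $[1,K]$, with $g\ll x^\varepsilon$. By Lemma 1 and (1), uniformly for $y\le x$,
$$\sum_{n\le y}(1*g)(n)e(n\alpha)=\mathfrak m_q(g)\int_0^ye(\xi t)\,dt+O(X/L^2).\tag{7}$$
The integral has modulus at most $x/\delta_0\le X\sqrt q$. Since $1*\Lambda=\log$ and $1*\mu$ is the convolution identity,
$$\Lambda_{>V}*b=b\log-1*(h\log)-1*(h*\Lambda_{\le V}),\qquad \mu_{>V}*b=h-1*(h*\mu_{\le V}).$$
We treat each term using (7), Lemma 2 and $\tau(q)^3\ll\sqrt q$.

- Taking $g=h$ shows that the partial sums of $b(n)e(n\alpha)$ are $O(X/L^2)$. By partial summation, $b\log$ contributes $O(X/L)$.
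- The term $-1*(h\log)$ contributes $\frac{\mu(q)}{\varphi(q)}\int_0^xe(\xi t)\,dt+O(X/L)$.
- The term $1*(h*f_{\le V})$ contributes $O(X/L)$, because $|f(\ell)|\le L$ and
$$\mathfrak m_q(h*f_{\le V})=\sum_{\ell\le V}\frac{f(\ell)}\ell\,\mathfrak m_{q/(q,\ell)}(h)\ll\frac{\tau(q)^2}{qL^2}\sum_{\ell\le V}\frac{(q,\ell)}\ell\ll\frac{\tau(q)^3}{qL}.$$
- The term $h$ trivially contributes $O(Kx^\varepsilon)=o(X)$.

Therefore
$$S_\Lambda^{\rm I}=\frac{\mu(q)}{\varphi(q)}\int_0^xe(\xi t)\,dt+o(X),\qquad S_\mu^{\rm I}=o(X).\tag{8}$$

## 4. An oscillatory Hardy inequality

For $\delta=0$ the next lemma is a form of Hardy's inequality, with its usual constant 4. The proof is in the spirit of Gallagher's lemma [Ga].

**Lemma 3.** *Let $M>0$ and $H=M/(\delta_0L^2)$. Let $(c_m)$ be supported on a finite set $\mathcal A$ of integers greater than $M$. Suppose that $\mathcal A$ has at most $\rho H$ elements in every interval $(y,y+H]$. Then*
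$$\int_0^\infty\Big|\sum_{m\le1/y}c_me(\delta my)\Big|^2dy\le(4+o(1))\frac\rho{\delta_0}\sum_m|c_m|^2 .$$

*Proof.* By Plancherel's theorem for the Mellin transform, the left side equals
$$\frac1{2\pi}\int_{\mathbb R}|W(t)|^2\Big|\sum_mc_mm^{-1/2-it}\Big|^2dt,\qquad W(t)=\int_0^1y^{-1/2+it}e(\delta y)\,dy.\tag{9}$$
Substituting $y=v^2$ gives $W(t)=2\int_0^1e^{i\phi(v)}dv$, where $\phi(v)=2\pi\delta v^2+2t\log v$. In particular $|W|\le2$. We use the first derivative test: if $\phi'$ is monotone and $|\phi'|\ge\kappa>0$ on an interval, then one integration by parts gives $|\int e^{i\phi}|\le2/\kappa$ there.

Suppose $\delta\ne0$, and put $v_0=|t/(2\pi\delta)|^{1/2}$. Then $\phi'(v)=4\pi\delta v+2t/v$ is monotone on each side of $v_0$, and
$$|\phi'(v)|\ge4\pi|\delta|\,\frac{|v^2-v_0^2|}v\ge4\pi|\delta|\,|v-v_0| .$$
Estimate trivially where $|v-v_0|\le\frac12|\delta|^{-1/2}$, and apply the test on the at most two remaining intervals. This gives $|W|\le2(1+2/\pi)|\delta|^{-1/2}\le4|\delta|^{-1/2}$. Together with $|W|\le2$, it shows that $|W|^2\le4/\delta_0$ for every $\delta$.

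If $|t|>4\pi|\delta|$, then $\phi'$ is monotone with $|\phi'|\ge|t|$ on $(0,1]$, so $|W|\le4/|t|$. Combining the two bounds, $t^2|W(t)|^2\ll\delta_0$ for all $t$. With $T=\delta_0L$ we obtain
$$|W(t)|^2\le\frac{4+o(1)}{\delta_0}\cdot\frac1{1+t^2/T^2}.$$

This majorant has a positive Fourier transform:
$$\frac1{2\pi}\int_{\mathbb R}\frac{z^{it}\,dt}{1+t^2/T^2}=P(z),\qquad P(z):=\frac T2\min(z,1/z)^T .$$
Hence the first integral in (9), with its factor $1/2\pi$, is at most $(4+o(1))/\delta_0$ times
$$\sum_{m,m'}\frac{|c_mc_{m'}|}{\sqrt{mm'}}P(m'/m)\le\sum_m\frac{|c_m|^2}m\sum_{m'\in\mathcal A}P(m'/m).$$
Here we used $2|c_mc_{m'}|/\sqrt{mm'}\le|c_m|^2/m+|c_{m'}|^2/m'$ and symmetry.

For $0<\gamma<T/2$, the set $\{z>0:P(z/m)>\gamma\}$ is an open interval. An open interval of length $\ell$ contains at most $\rho(\ell+H)$ elements of $\mathcal A$. Integrating over $\gamma$ gives, for $m>M$,
$$\sum_{m'\in\mathcal A}P(m'/m)\le\rho\Big(\int_0^\infty P(z/m)\,dz+\frac{HT}2\Big)=\rho\Big(\frac{mT^2}{T^2-1}+\frac M{2L}\Big)\le(1+o(1))\rho m .$$
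This proves the lemma. ∎

## 5. Type II sums

**Lemma 4.** *Let $V\le M\le x/U$, $H=M/(\delta_0L^2)$ and $\rho\ge1/(qL)$. Let $(c_m)$ be supported on a set of integers in $(M,5M]$. Suppose that, in every interval $(y,y+H]$, this set has at most $\rho H$ elements in each class modulo $q$. Then*
$$\Big|\sum_{n>U,\ mn\le x}c_mb(n)e(mn\alpha)\Big|^2\le(4+o(1))\,\frac q{\varphi(q)}\,\frac{\rho\,x^2}{\delta_0\log^2R}\cdot\frac1M\sum_m|c_m|^2 .$$

*Proof.* Recall that $b=\beta\sigma$. By Cauchy–Schwarz and (3), the left side is at most
$$\Big(\sum_{U<n\le x/M}\beta(n)^2\Big)\,\Sigma\le\frac{(1+o(1))\,x}{M\log R}\,\Sigma,\qquad \Sigma:=\sum_{n\ge1}\sigma(n)^2\Big|\sum_{m\le x/n}c_me(mn\alpha)\Big|^2.\tag{10}$$
Open both squares. Writing $k=[d,d'](m-m')$ and $Y=x/\max(m,m')$, we have
$$\Sigma=\sum_{d,d'}\lambda_d\lambda_{d'}\sum_{m,m'}c_m\overline{c_{m'}}\sum_{n\le Y/[d,d']}e(kn\alpha).$$
Here $|k|\le4MR^2$ and $|k|\,Y/[d,d']\le x$. Since $(dd',q)=1$, we have $q\mid k$ exactly when $m\equiv m'\pmod q$. So, with the convention $E(0)=1$, the inner sum equals
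$$\frac{\mathbf 1_{m\equiv m'\ (q)}}{[d,d']}\int_0^Ye((m-m')\xi t)\,dt+O(E(|k|)).$$

After the substitution $t=xy$, the main terms add up to
$$x\Big(\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}\Big)\sum_{r\bmod q}\int_0^\infty\Big|\sum_{\substack{m\le1/y\\ m\equiv r\ (q)}}c_me(\delta my)\Big|^2dy .$$
By (2), and Lemma 3 applied to each class, this is at most
$$(4+o(1))\,\frac q{\varphi(q)}\,\frac{\rho\,x}{\delta_0\log R}\sum_m|c_m|^2.\tag{11}$$

For the error terms, use $2|c_mc_{m'}|\le|c_m|^2+|c_{m'}|^2$. For fixed $m$, each $k\ne0$ arises from at most $\tau(|k|)^2$ triples $(d,d',m')$, and $k=0$ arises from at most $R^2$. Lemma 1 applies with $Z=4MR^2$, which lies in $[q,x]$ by (1). So the errors total
$$\ll x^\varepsilon MR^2\sum_m|c_m|^2\le\frac{x^{1+\varepsilon-\eta/101}}Q\sum_m|c_m|^2 .$$
Since $\rho/\delta_0\ge1/(QL)$, this is absorbed by the $o(1)$ in (11). Substituting into (10) proves the lemma. ∎

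## 6. Proof of Theorem 1

Split the sum over $m$ in $S_f^{\rm II}$ into blocks $(M,5M]$, where $M=5^iV<x/U$ and $i\ge0$. In every block, $H/q=M/(QL^2)\ge x^{\eta/2}/L^2$.

**The Möbius function.** Take $c_m=\mu(m)$ on the block and $\rho=1/q+1/H=(1+o(1))/q$. The squarefree integers have density $6/\pi^2$, so $\sum|c_m|^2=(24/\pi^2+o(1))M$. By Lemma 4, each block contributes at most
$$\frac{4\sqrt6/\pi+o(1)}{\log R}\cdot\frac x{\sqrt{\delta_0\varphi(q)}} .$$
By (1) there are at most $1+(D+u)L/(2\log5)$ blocks. Since $\log R=DL/4.04$,
$$|S_\mu^{\rm II}|\le\Big(\frac{8.08\sqrt6}{\pi\log5}+o(1)\Big)\Big(1+\frac uD\Big)\frac x{\sqrt{\delta_0\varphi(q)}},\qquad\frac{8.08\sqrt6}{\pi\log5}<3.92.\tag{12}$$

**The von Mangoldt function.** There are $O(\sqrt y)$ proper prime powers up to $y$. So the terms in which $m$ is not prime contribute $O(x^{1+\varepsilon}V^{-1/2})=o(X)$.

Take $c_p=\log p$ on the primes of the block. Then $\sum|c_p|^2=(4+o(1))M\log M$. These primes exceed $q$, so Brun–Titchmarsh allows
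$$\rho=\frac2{\varphi(q)\log(H/q)}=\frac{2+o(1)}{\varphi(q)\log(M/Q)} .$$
By Lemma 4, the block with $M=x^t$ contributes at most
$$\frac{4\sqrt2+o(1)}{\log R}\cdot\frac q{\varphi(q)}\,X\sqrt{\frac t{t-u}} .$$
The values of $t$ start at $u+\eta/2$, increase in steps of $(\log5)/L$, and stay below $(2+\eta+u)/4$. The function $\sqrt{t/(t-u)}$ is non-increasing, so its values at these points sum to at most $IL/\log5+O(1)$. Also $I\ge(D+u)/2\ge D/2$. Hence
$$|S_\Lambda^{\rm II}|\le\Big(\frac{16.16\sqrt2}{\log5}+o(1)\Big)\frac ID\,\frac q{\varphi(q)}\,X,\qquad\frac{16.16\sqrt2}{\log5}<14.21.\tag{13}$$

Insert (8), (12) and (13) into (5). Both upper bounds in Theorem 1 are at least $X$. Since $3.92<4$ and $14.21<14.3$, all the $o(X)$ and $o(1)$ terms are absorbed once $x$ exceeds an effectively computable $x_0(\eta)$. This proves Theorem 1, and with it Theorem A. ∎

## References

[Ba] W. D. Banks, *The Alpöge–Claude proof of the Riemann hypothesis*, arXiv:2612.09198.

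[Ga] P. X. Gallagher, *A large sieve density estimate near $\sigma=1$*, Invent. Math. 11 (1970), 329–339.

[Gr] S. W. Graham, *An asymptotic estimate related to Selberg's sieve*, J. Number Theory 10 (1978), 83–94.

[HR] H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[He] H. A. Helfgott, *The ternary Goldbach problem*, book manuscript, 2019.

[MPR] J. Maynard, M. Pandey and M. Radziwiłł, *Exponential sums over primes*, arXiv:2608.14777.

[MV1] H. L. Montgomery and R. C. Vaughan, *The large sieve*, Mathematika 20 (1973), 119–134.

[MV2] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

[Op] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\mathrm{Re}\,s>7/8$*, preprint, September 2026.

[Ro] N. Robles, *Effective estimates for exponential sums with multiplicative coefficients*, arXiv:2609.11070.

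[Sr] P. Srivastav, *Log-free bounds on exponential sums over primes*, arXiv:2505.07803.
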